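\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Kk}{\mathcal{K}}
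\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title[Tightly coupled two-phase poromechanics]{Global weak solutions for tightly coupled two-phase poromechanics in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow of two immiscible fluids through an elastic porous matrix is governed by a degenerate system of Biot type. For a version of this system in which a Lagrange multiplier keeps the porosity between two bounds, Both and Canc\`es obtained global weak solutions assuming weak coupling, a homogeneous medium, linear relative permeabilities and an elliptic regularity property. We prove existence without these four assumptions. The coupling strength is arbitrary, the domain is Lipschitz, the poroelastic coefficients are bounded and measurable, the relative permeabilities are nonlinear and degenerate, and the capillary pressure may be discontinuous in space and non-integrable in the saturation. The proof combines the monotonicity of the mechanical response with a family of truncated phase pressures. For homogeneous media we also recover all the regularity required by Both and Canc\`es, for any coupling strength, in clamped convex polygons and in $C^{1,1}$ domains without junctions between boundary conditions.
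\end{abstract}

\maketitle

\section{Two-phase poromechanics: context, model and main results}

\subsection{Introduction}
Biot's equations~\cite{Biot41} couple Darcy flow to the deformation of a porous matrix. When two immiscible fluids share the pores, as in underground gas storage, the matrix is loaded by an equivalent pore pressure~\cite{Coussy04}, and the system becomes nonlinear and degenerate. In applications the medium often consists of several rocks with different elastic and capillary properties, and the hydro-mechanical coupling need not be small.

Much is known when either the second fluid or the deformation is absent. For one fluid we refer to~\cite{Sho00}, and for unsaturated media to~\cite{SS01,BPY21}. Two-phase flow in a rigid matrix is treated in~\cite{AD85,CJ86,Chen01} and, for a recent thermodynamic model with mobilities bounded from below, in~\cite{CKLSZ26}. Rigid media with a discontinuous capillary pressure field are the subject of~\cite{BLS09,CGP09,CP12,BCH13,APP13}. For two fluids in a deformable matrix, the porosity is a given function of the global pressure in~\cite{DEH07}, and the convergence result of~\cite{BBDM21} assumes that the porosity stays away from zero.

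The closest work is that of Both and Canc\`es~\cite{BC23}. They introduced the model studied below, identified its energy structure, and proved the existence of global weak solutions with degenerate mobilities~\cite[Theorem~1.3]{BC23}. Their theorem requires constant poroelastic coefficients, a single capillary law, linear relative permeabilities, an $H^1$ estimate for the divergence of the elastic displacement with some constant $C_1$, and the weak coupling condition $\lambda>Mb^2C_1$. They leave open the cases of tight coupling and of discontinuous characteristics. We know of no later progress on either.

Theorem~\ref{thm:main} gives existence in both cases at once. It also covers nonlinear relative permeabilities, incompressible grains, and the Brooks--Corey and van Genuchten laws with all exponents. The only requirement of spatial regularity left concerns the capillary law. It holds for any finite collection of rock types, and for much rougher media. Solutions in a heterogeneous medium cannot have the $H^1$ regularity used in~\cite{BC23}, so the weak formulation has to be adapted. Theorem~\ref{thm:reg} shows that this regularity is recovered in homogeneous media. In particular, the theorem of~\cite{BC23} holds as stated there, with the weak coupling condition deleted, for clamped convex polygons and for $C^{1,1}$ domains without junctions between boundary conditions.

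\subsection{The governing equations}
The medium occupies a bounded domain $\Om\subset\R^d$, $d\ge2$. The index $\al\in\{n,w\}$ labels the non-wetting and wetting phases, whose volume contents are $\bphi=(\phi_n,\phi_w)$. The porosity is $\phi=\phi_n+\phi_w$ and the saturations are $s_\al=\phi_\al/\phi$. We write $s=s_n$. With $\bu$ the displacement, $\rho_\al$ the densities and $\bg$ the gravity, each phase obeys
\begin{equation}\label{eq:cons}
\partial_t\phi_\al+\dv\bF_\al=0,\qquad
\bF_\al=-\eta_\al(x,s_\al)\,\bbK(x,\phi)\nabla\Phi_\al,\qquad
\Phi_\al=p_\al-\rho_\al\,\bg\cdot(x+\bu).
\end{equation}
Here $\eta_\al$ is the mobility and $\bbK$ the permeability. The phase pressures derive from a capillary energy density $\gamma(x,s)$, whose derivative in $s$ is denoted by $\gamma'$:
\begin{equation}\label{eq:p}
p_\al=q+\hat p_\al(x,s),\qquad q=\pi+\chi,\qquad
\hat p_n=\gamma+(1-s)\gamma',\qquad \hat p_w=\gamma-s\gamma'.
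\end{equation}
The Coussy pressure $\pi$ acts on the matrix. The multiplier $\chi$ enforces the bounds $0<\phi_\flat<\phi^\sharp<1$ on the porosity:
\begin{equation}\label{eq:chi}
\chi\in\overline\chi(\phi),\quad\text{that is,}\quad
\phi\in[\phi_\flat,\phi^\sharp]\ \text{ and }\ \chi\,(\phi-z)\ge0\ \text{ for all }z\in[\phi_\flat,\phi^\sharp].
\end{equation}
The matrix is linearly elastic and in equilibrium:
\begin{equation}\label{eq:mech}
-\dv\big(\mathbb A\beps(\bu)-b\pi\mathbb I\big)=\ff(\bphi):=(\rho_n\phi_n+\rho_w\phi_w)\bg+\ff_0,
\qquad \phi=\phi_r+b\dv\bu+\kappa\pi .
\end{equation}
In these equations $\beps(\bu)$ is the symmetric gradient, $\mathbb A$ the elasticity tensor, $b$ the Biot coefficient, $\kappa=1/M$ the inverse Biot modulus and $\phi_r$ the porosity at rest. All four coefficients may depend on $x$. The load $\ff_0$ includes the weight of the rock.

The matrix is clamped on $\Gamma^C\subset\partial\Om$, and the fluids are in contact with reservoirs on $\Gamma^D\subset\partial\Om$:
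\begin{equation}\label{eq:bc}
\bu=0\ \text{ on }\Gamma^C,\qquad p_\al=p^D_\al+\rho_\al\,\bg\cdot\bu\ \text{ on }\Gamma^D,\qquad \bphi|_{t=0}=\bphi^0.
\end{equation}
The total traction vanishes off $\Gamma^C$, and the normal fluxes vanish off $\Gamma^D$. The condition on $\Gamma^D$ prescribes the potential $\Phi_\al=\Phi_\al^D:=p^D_\al-\rho_\al\bg\cdot x$. The system of~\cite{BC23} corresponds to $\Gamma^C=\Gamma^D$, $\eta_\al=s_\al/\mu_\al$ and a homogeneous isotropic medium. From now on we usually omit the argument $x$.

\subsection{A thermodynamic viewpoint}
Let $V\subset H^1(\Om)$ and $\bU\subset H^1(\Om)^d$ be the subspaces of functions vanishing on $\Gamma^D$ and $\Gamma^C$ respectively, and set
\[
\Kk=\{\bphi\in L^2(\Om)^2:\ \phi_n,\phi_w\ge0,\ \phi_\flat\le\phi\le\phi^\sharp\text{ a.e.}\},\qquad
a(\bu,\bv)=\int_\Om\mathbb A\beps(\bu):\beps(\bv).
\]
For a load $\ff\in\bU'$, the weak form of~\eqref{eq:mech} is
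\begin{equation}\label{eq:wmech}
a(\bu,\bv)=\int_\Om b\pi\dv\bv+\langle\ff,\bv\rangle\quad\forall\bv\in\bU,\qquad \phi=\phi_r+b\dv\bu+\kappa\pi\ \text{ a.e.}
\end{equation}
It determines $(\bu,\pi)$ from $(\phi,\ff)$, see Lemma~\ref{lem:mech}. For $\ff=\ff(\bphi)$ we denote the solution by $(\bu[\bphi],\pi[\bphi])$. With these values of $\bu$ and $\pi$, define the energy
\[
\Ee(\bphi)=\int_\Om\phi\,\gamma(s)+\frac12a(\bu,\bu)+\frac12\int_\Om\kappa\pi^2-\langle\ff(\bphi),\bu\rangle-\sum_\al\int_\Om\phi_\al p_\al^D .
\]
As in~\cite[Section~1.3]{BC23}, testing~\eqref{eq:cons} formally with $\Phi_\al-\Phi_\al^D$ gives an energy balance. Our solutions will satisfy it in the form
\begin{equation}\label{eq:NRG}
\Ee(\bphi(t))+\sum_\al\int_0^t\!\!\int_\Om\eta_\al\bbK\nabla\Phi_\al\cdot\nabla(\Phi_\al-\Phi_\al^D)\le\Ee(\bphi^0)\qquad\text{for a.e. }t>0 .
\end{equation}

We shall use the dual form of~\eqref{eq:p}. Since $\gamma$ is strictly convex in $s$, for $\bp=(p_n,p_w)\in\R^2$ the maximum
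\begin{equation}\label{eq:Q}
Q(\bp)=\max_{0\le s\le1}\{sp_n+(1-s)p_w-\gamma(s)\}
\end{equation}
is attained at a single point $S(p_n-p_w)$. The function $S$ is the inverse of $\gamma'$ on the interval $\gamma'((0,1))$, extended by $0$ on its left and by $1$ on its right. It is continuous and nondecreasing. The function $Q$ is $C^1$ in $\bp$, with gradient $(S,1-S)$. As $\gamma\ge0$, it lies between $\frac12(p_n+p_w)-\gamma(\frac12)$ and $\max(p_n,p_w)$. By convexity, $\hat p_n$ and $\hat p_w$ extend continuously through $\hat p_n(1)=\gamma(1)$ and $\hat p_w(0)=\gamma(0)$. If $s=S(p_n-p_w)$ and $q=Q(\bp)$, then $p_\al=q+\hat p_\al(s)$ for each phase with $s_\al>0$.

\subsection{Weak formulation and main results}
The dissipation in~\eqref{eq:NRG} controls $\nabla p_\al$ only where the phase $\al$ is present. This is usually handled with a global pressure and a Kirchhoff transform, which cannot be differentiated when $\gamma$ or $\eta_\al$ is rough in $x$. We use instead a family of functions that coincide at each point, up to a known shift, with the pressure of a mobile phase.

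Let $\Om$ be partitioned into subdomains $\Om_1,\dots,\Om_I$, where $I=1$ is allowed, and set $\Gamma_{ij}=\partial\Om_i\cap\partial\Om_j$ for $i\neq j$. Let $\bbH=\prod_iH^1(\Om_i)$. For $v\in\bbH$, the gradient $\nabla v$ is taken in each subdomain, and $v^i$ is the trace from $\Om_i$. A \emph{level} is a function $m\in\bbH\cap L^\infty(\Om)$ such that
\begin{equation}\label{eq:level}
\delta\le S(x,m(x))\le1-\delta\quad\text{a.e. in }\Om,\quad\text{for some }\delta>0 .
\end{equation}
The minimum and the maximum of two levels are levels. For a level $m$, set
\[
r_m(s)=\hat p_w(s)\ \text{ if }s\le S(m),\qquad r_m(s)=\hat p_n(s)-m\ \text{ if }s\ge S(m).
\]
The two expressions agree at $s=S(m)$. Thus $r_m$ is continuous from $[0,1]$ to $\R\cup\{+\infty\}$, and it is finite wherever $\gamma$ is. Since $S(p_n-p_w)\le S(m)$ if and only if $p_n-p_w\le m$, we have
\begin{equation}\label{eq:max}
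\max(p_w,\,p_n-m)=Q(\bp)+r_m\big(S(p_n-p_w)\big)\qquad\text{for all }\bp\in\R^2 .
\end{equation}
Given functions $s$ and $q$ of $(t,x)$, we therefore set $P_m=q+r_m(s)$. If $P_m\in L^2_\loc(\R_+;\bbH)$ for every level, we define
\begin{equation}\label{eq:grad}
\nabla p_w=\nabla P_m\ \text{ on }\{s<S(m)\},\qquad \nabla p_n=\nabla(P_m+m)\ \text{ on }\{s>S(m)\}.
\end{equation}
Different levels give the same result almost everywhere, because two Sobolev functions have the same gradient a.e.\ on the set where they coincide. By (A5) below, countably many levels suffice to define $\nabla p_\al$, hence $\nabla\Phi_\al$, a.e.\ on $\{s_\al>0\}$. On $\{s_\al=0\}$ the mobility vanishes, and we set $\sqrt{\eta_\al}\,\nabla\Phi_\al=0$ and $\bF_\al=0$.

\begin{Def}\label{def:weak}
A quadruple $(\bphi,\bu,\pi,\chi)$ of measurable, a.e.\ finite functions on $\R_+\times\Om$ is a \emph{global weak solution} of~\eqref{eq:cons}--\eqref{eq:bc} if the following holds.
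\begin{enumerate}[(i)]
\item $\bphi(t)\in\Kk$ for all $t$, $\gamma(s)\in L^\infty_\loc(\R_+;L^1(\Om))$, $\chi\in\overline\chi(\phi)$ a.e., and $(\bu(t),\pi(t))\in\bU\times L^2(\Om)$ solves~\eqref{eq:wmech} with $\ff=\ff(\bphi(t))$ for a.e.\ $t$.
\item For every level $m$, the function $P_m=\pi+\chi+r_m(s)$ is in $L^2_\loc(\R_+;\bbH)$, and
\[
P_m=\max\big(p_w^D+\rho_w\bg\cdot\bu,\ p_n^D+\rho_n\bg\cdot\bu-m\big)\quad\text{a.e. on }\R_+\times\Gamma^D .
\]
\item For $i\ne j$ and every finite set $\mathcal M$ of levels, there are measurable functions $\tilde p_n,\tilde p_w$ on $\R_+\times\Gamma_{ij}$ such that $P_m^l=\max(\tilde p_w,\tilde p_n-m^l)$ a.e., for all $m\in\mathcal M$ and $l\in\{i,j\}$.
\item $\sqrt{\eta_\al}\,\nabla\Phi_\al\in L^2_\loc(\R_+;L^2(\Om)^d)$, and for $\al\in\{n,w\}$,
\begin{equation}\label{eq:wcons}
\int_\Om(\phi_\al(t)-\phi_\al^0)\,v=\int_0^t\!\!\int_\Om\bF_\al\cdot\nabla v\qquad\forall v\in V,\ t\ge0 .
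\end{equation}
\end{enumerate}
\end{Def}

Condition (iii) says that the traces on the two sides of an interface come from one pair of phase pressures. It is the form taken here by the multivalued connection of pressures of~\cite{BLS09,CGP09,CP12}, and it is void if $I=1$. We make the following assumptions.

\begin{enumerate}[{(A}1)]
\item $\Om$ and the pairwise disjoint $\Om_i\subset\Om$ are bounded connected Lipschitz domains, and $\overline\Om=\bigcup_i\overline{\Om_i}$. The Borel sets $\Gamma^D$ and $\Gamma^C$ have positive surface measure.
\item $\mathbb A$ is bounded, measurable, symmetric and uniformly positive definite on symmetric matrices. The functions $b$, $\kappa\ge0$ and $\phi_r$ are in $L^\infty(\Om)$. The $\rho_\al$ and $\bg$ are constant, and $\ff_0\in\bU'$. For some $\kappa_\flat>0$, either $\kappa\ge\kappa_\flat$ a.e., or $\kappa+b^2\ge\kappa_\flat$ a.e.\ and $\Gamma^C$ is not dense in $\partial\Om$.
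\item $\bbK$ and $\eta_\al$ are bounded, measurable in $x$ and continuous in their second argument. The matrix $\bbK$ is symmetric and uniformly positive definite. Moreover $\eta_\al(x,0)=0$, and for each $\delta>0$ the function $\eta_\al$ has a positive lower bound on $\Om\times[\delta,1]$.
\item $\gamma:\Om\times[0,1]\to[0,+\infty]$ is measurable in $x$ and continuous in $s$. It is finite, strictly convex and $C^1$ with respect to $s\in(0,1)$, and $\gamma(\cdot,\frac12)\in L^\infty(\Om)$.
\item There are two sequences of levels $(m_k^-)$ and $(m_k^+)$ with $S(m_k^-)\to0$ and $S(m_k^+)\to1$ a.e.\ in $\Om$.
\item $\bp^D\in H^1(\Om)^2$ is independent of time, $\bphi^0\in\Kk$, and $\gamma(s^0)\in L^1(\Om)$.
\end{enumerate}

Let us comment on this list. Assumption (A2) imposes no smallness on $b$, $M$ or $\bg$. Its second alternative allows incompressible grains, $M=\infty$. Assumption (A3) allows any rate of degeneracy. In (A4), the value $\gamma(1)=+\infty$ is permitted, so the capillary pressure need not be integrable in $s$.

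Assumption (A5) only restricts how $\gamma$ depends on $x$. It holds in the following two situations.
\begin{itemize}
\item \emph{Finitely many rock types:} $\gamma(x,s)=\gamma_i(s)$ in $\Om_i$, with no relation between the $\gamma_i$. Take $m_k^-=\gamma_i'(2^{-k})$ and $m_k^+=\gamma_i'(1-2^{-k})$ in $\Om_i$.
\item \emph{Rough media:} $I=1$ and $\gamma(x,s)=p_e(x)s+\ell(x)\gamma_0(s)$, where $\gamma_0'$ maps $(0,1)$ onto $(0,\infty)$, $\ell$ is measurable and lies between two positive constants, and the entry pressure $p_e\ge0$ is bounded and upper semicontinuous. Take $m_k^+=k+\sup p_e$ and $m_k^-=p_{e,k}+1/k$, where the $p_{e,k}$ are Lipschitz and decrease to $p_e$.
\end{itemize}
The second situation contains the van Genuchten law ($p_e=0$) and the Brooks--Corey law ($p_e=\ell$), with any exponent. Any bounded $p_e\geq0$ whose discontinuity set is negligible is admissible, since it equals its upper envelope almost everywhere.

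\begin{thm}\label{thm:main}
Under Assumptions (A1)--(A6), problem~\eqref{eq:cons}--\eqref{eq:bc} has a global weak solution satisfying the energy inequality~\eqref{eq:NRG}. Moreover $\bu\in L^\infty(\R_+;\bU)$ and $\pi\in L^\infty(\R_+;L^2(\Om))$. If $\gamma$ is bounded, then $\chi\in L^2_\loc(\R_+;L^2(\Om))$.
\end{thm}

The weak solutions of~\cite{BC23} have $\pi$, $\chi$ and $\dv\bu$ in $L^2_\loc(\R_+;H^1(\Om))$. This is false in general in our setting. For $\bg=0$ and constant $\bp^D$ there is a steady state with $\pi+\chi=Q(x,\bp^D)$, and this function inherits the jumps of $\gamma$. To compare the two notions we return to the homogeneous setting of~\cite{BC23}:
\begin{enumerate}[(B)]
\item[(B)] $I=1$, $\Gamma^C=\Gamma^D$, $\mathbb A\beps=2\mu\beps+\lambda(\operatorname{tr}\beps)\mathbb I$ and $\eta_\al=s_\al/\mu_\al$, where $\lambda,\mu,\mu_\al,b$ and $M=1/\kappa$ are positive constants. Further, $\phi_r\in H^1(\Om)$, $\ff_0\in L^2(\Om)^d$, $\gamma$ is bounded and independent of $x$, and the Kirchhoff transforms
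\[
\xi(s)=\int_0^s\sqrt{z(1-z)}\,d\gamma'(z),\qquad\psi(s)=\int_0^sz(1-z)\,d\gamma'(z)
\]
are finite on $[0,1]$.
\end{enumerate}

\begin{thm}\label{thm:reg}
Assume (A1)--(A6) and (B), and let $s^D=S(p_n^D-p_w^D)$. For the solution constructed in Theorem~\ref{thm:main}, the functions $q-Q(\bp^D)$ and $\xi(s)-\xi(s^D)$ belong to $L^2_\loc(\R_+;V)$, and
\begin{equation}\label{eq:Kflux}
\bF_\al=-\frac{\bbK(\phi)}{\mu_\al}\Big(\pm\nabla\psi(s)+s_\al\nabla\big(q-\rho_\al\bg\cdot(x+\bu)\big)\Big),
\end{equation}
with the sign $+$ for $\al=n$ and $-$ for $\al=w$. The functions $\pi$, $\chi$ and $\dv\bu$ belong to $L^2_\loc(\R_+;H^1(\Om'))$ for every $\Om'\Subset\Om$. One can take $\Om'=\Om$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\partial\Om$ is of class $C^{1,1}$ and $\Gamma^D$ is a union of connected components of $\partial\Om$.
\item $\Om\subset\R^2$ is a convex polygon and $\Gamma^D=\partial\Om$.
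\item There is $C_1\ge1$ with $Mb^2C_1<\lambda$ such that, for all $\pi\in H^1(\Om)$ and $\ff\in L^2(\Om)^d$, the solution of the first equation in~\eqref{eq:wmech} satisfies $\lambda\|\nabla\dv\bu\|_{L^2}\le C_1(b\|\pi\|_{H^1}+\|\ff\|_{L^2})$.
\end{enumerate}
\end{thm}

In these three cases, setting $\theta=\pi/M$ gives a weak solution in the sense of~\cite[Definition~1.2]{BC23}.\footnote{The sign of the flux terms and the index of one viscosity are misprinted in that definition. We read them as in the strong formulation.} Cases (a) and (b) put no condition on $\lambda,\mu,b,M$. Case (b) is the geometry that~\cite{BC23} cites from~\cite{BS92} in support of its regularity hypothesis~(H6). Case (c) follows from hypotheses (H6) and (H7) of~\cite{BC23}, so our results contain the theorem proved there. (The constant in (H6) is independent of $\lambda/\mu$. Taking $\pi=\Delta\varphi$ with $\varphi\in C_c^\infty(\Om)$ rapidly oscillating, and letting $\lambda/\mu\to\infty$, shows that it is at least $1$.)

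In~\cite{BC23}, weak coupling serves to bound $\nabla\pi$ and $\nabla\chi$ separately. Our proof of Theorem~\ref{thm:main} needs neither bound. After eliminating the displacement, as is classical for the linear Biot system~\cite{Sho00}, the porosity becomes a continuous function of $q=\pi+\chi$ and of the load. It is then enough to obtain compactness for $q$ and $s$, and this comes from the functions $P_m$. Up to a shift, $P_m$ is the global pressure of~\cite{CJ86} with the fractional flow replaced by a step function. The definition of gradients through truncations is borrowed from~\cite{BBGGPV95}, and the compactness in time is a tightness argument in the manner of~\cite{RS03}. Section~\ref{sec:disc} constructs approximate solutions, Section~\ref{sec:comp} proves their compactness, and Section~\ref{sec:lim} passes to the limit. Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}. Throughout, $\|\cdot\|$ is the $L^2$ norm in space, and the constants $c,C>0$ depend only on the data and on the indicated parameters.

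\section{The time-discrete and regularized system}\label{sec:disc}

\subsection{The mechanical response}

\begin{lem}\label{lem:mech}
\begin{enumerate}[(a)]
\item For $\phi\in L^2(\Om)$ and $\ff\in\bU'$, problem~\eqref{eq:wmech} has a unique solution $(\bu,\pi)\in\bU\times L^2(\Om)$. It is a continuous affine function of $(\phi,\ff)$, and we write $\pi=\pi(\phi,\ff)$.
\item For $q\in L^2(\Om)$ and $\ff\in\bU'$, there is a unique $\phi$ such that $q-\pi(\phi,\ff)\in\overline\chi(\phi)$ a.e.
\item Let $(\phi_k,q_k,\ff_k)$, $k=1,2$, satisfy this inclusion, with $q_k$ merely measurable and finite, and $\|\ff_k\|_{\bU'}\le R$. Then for every $\epsilon>0$,
\begin{equation}\label{eq:cont}
\|\phi_1-\phi_2\|^2\le C_R\Big(\epsilon+\big|\{|q_1-q_2|>\epsilon\}\big|^{1/2}+\|\ff_1-\ff_2\|_{\bU'}\Big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By Korn's inequality, $a$ defines an isomorphism $\mathcal A:\bU\to\bU'$. Let $D\bv=b\dv\bv$. Then~\eqref{eq:wmech} is equivalent to
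\[
\bu=\mathcal A^{-1}(D^*\pi+\ff),\qquad B\pi=\phi-\phi_r-D\mathcal A^{-1}\ff,\qquad\text{where }B=\kappa+D\mathcal A^{-1}D^* .
\]
The operator $B$ is bounded and symmetric on $L^2(\Om)$, and
\[
\int_\Om\pi\,B\pi\ge\int_\Om\kappa\pi^2+c\|D^*\pi\|_{\bU'}^2 .
\]
Under the first alternative of (A2), $B$ is therefore coercive. Under the second, $\bU$ contains a field with $\int_\Om\dv\bv\ne0$. Since $\dv$ maps $H^1_0(\Om)^d$ onto the $L^2$ functions of zero mean~\cite[Corollary~I.2.4]{GR86}, it maps $\bU$ onto $L^2(\Om)$. Hence $\|b\pi\|\le C\|D^*\pi\|_{\bU'}$, and $B$ is again coercive. This proves (a), and shows that $B^{-1}$ is bounded and coercive.

The inclusion in (b) is the variational inequality $\int_\Om(\pi(\phi,\ff)-q)(z-\phi)\ge0$ for all $z$ in the closed convex set $L^2(\Om;[\phi_\flat,\phi^\sharp])$. The linear part of $\pi(\cdot,\ff)$ is $B^{-1}$, so Stampacchia's theorem gives (b).

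For (c), let $\pi_k=\pi(\phi_k,\ff_k)$, so that $\|\pi_k\|\le C_R$. Since $|\phi_1-\phi_2|\le1$, the coercivity of $B^{-1}$ gives
\[
c\|\phi_1-\phi_2\|^2\le\int_\Om(\pi_1-\pi_2)(\phi_1-\phi_2)+C\|\ff_1-\ff_2\|_{\bU'} .
\]
By monotonicity of $\overline\chi$, the integrand is at most $(q_1-q_2)(\phi_1-\phi_2)$, hence at most $\epsilon$ outside $E=\{|q_1-q_2|>\epsilon\}$. Its integral over $E$ is at most $|E|^{1/2}\|\pi_1-\pi_2\|$.
\end{proof}

It follows that $\bu[\bphi]$ and $\pi[\bphi]$ are bounded in $\bU$ and $L^2(\Om)$ as $\bphi$ ranges over $\Kk$. Likewise, $\Ee(\bphi)-\int_\Om\phi\gamma(s)$ is bounded and $L^2$-continuous on $\Kk$. Finally, the set $\ff(\Kk)$ is relatively compact in $\bU'$, because the embedding $L^2(\Om)^d\subset\bU'$ is compact.

\subsection{One time step}
We call a pair $(\bphi,\bp)\in\Kk\times H^1(\Om)^2$ \emph{compatible} if
\[
s=S(p_n-p_w)\qquad\text{and}\qquad\chi:=Q(\bp)-\pi[\bphi]\in\overline\chi(\phi)\qquad\text{a.e. in }\Om .
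\]
The approximation has a single parameter $h\in(0,1]$. It is both the time step and the amount added to the mobilities.

\begin{prop}\label{prop:step}
Let $\bphi^\star\in\Kk$ satisfy $\Ee(\bphi^\star)<\infty$, and let $\bu^\star=\bu[\bphi^\star]$. There is a compatible pair $(\bphi,\bp)$ such that $\Phi_\al:=p_\al-\rho_\al\bg\cdot(x+\bu^\star)$ belongs to $\Phi_\al^D+V$ and
\begin{equation}\label{eq:scheme}
\int_\Om\frac{\phi_\al-\phi_\al^\star}h\,v+\int_\Om\big(\eta_\al(s_\al)+h\big)\bbK(\phi)\nabla\Phi_\al\cdot\nabla v=0\qquad\forall v\in V,\ \al\in\{n,w\}.
\end{equation}
Moreover,
\begin{equation}\label{eq:dNRG}
\Ee(\bphi)+h\sum_\al\int_\Om\big(\eta_\al(s_\al)+h\big)\bbK(\phi)\nabla\Phi_\al\cdot\nabla(\Phi_\al-\Phi_\al^D)\le\Ee(\bphi^\star).
\end{equation}
\end{prop}

\begin{proof}
Given $\tilde\bphi\in\Kk$, replace $\bphi$ by $\tilde\bphi$ everywhere in~\eqref{eq:scheme}. This gives two linear, uniformly elliptic problems, with unique solutions $\Phi_\al\in\Phi_\al^D+V$. Set $p_\al=\Phi_\al+\rho_\al\bg\cdot(x+\bu^\star)$, $s=S(p_n-p_w)$ and $q=Q(\bp)\in L^2(\Om)$. Let $\phi$ be given by Lemma~\ref{lem:mech}(b) for the data $(q,\ff(\tilde\bphi))$, and define $\Tt\tilde\bphi=(s\phi,(1-s)\phi)\in\Kk$.

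The pressures $\bp$ are bounded in $H^1(\Om)^2$ uniformly in $\tilde\bphi$. If $\tilde\bphi$ converges in $L^2$, the coefficients of the linear problems converge boundedly in measure, so $\bp$ converges weakly in $H^1$ and strongly in $L^2$. The pair $(s,q)$ depends continuously on $\bp$ in $L^2$, and by~\eqref{eq:cont} so does $\phi$ on $(q,\ff)\in L^2(\Om)\times\bU'$. Thus $\Tt$ is continuous. Its range is relatively compact, by Rellich's theorem and the compactness of $\ff(\Kk)$. Schauder's theorem provides a fixed point, which is a compatible solution of~\eqref{eq:scheme}.

To prove~\eqref{eq:dNRG}, take $v=h(\Phi_\al-\Phi_\al^D)=h(p_\al-p_\al^D-\rho_\al\bg\cdot\bu^\star)$ and sum over $\al$. By~\eqref{eq:Q},
\[
\sum_\al\phi_\al p_\al=\phi\,\big(q+\gamma(s)\big),\qquad\sum_\al\phi_\al^\star p_\al\le\phi^\star\big(q+\gamma(s^\star)\big).
\]
Also $(\phi-\phi^\star)\chi\ge0$ by~\eqref{eq:chi}. Writing $\ff=\ff(\bphi)$ and $\ff^\star=\ff(\bphi^\star)$, we obtain
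\begin{multline*}
\sum_\al\int_\Om(\phi_\al-\phi_\al^\star)(\Phi_\al-\Phi_\al^D)\ge\int_\Om\big(\phi\gamma(s)-\phi^\star\gamma(s^\star)\big)+\int_\Om(\phi-\phi^\star)\pi\\
-\langle\ff-\ff^\star,\bu^\star\rangle-\sum_\al\int_\Om(\phi_\al-\phi_\al^\star)p_\al^D .
\end{multline*}
Next, \eqref{eq:wmech} gives
\[
\int_\Om(\phi-\phi^\star)\pi=a(\bu,\bu-\bu^\star)+\int_\Om\kappa\pi(\pi-\pi^\star)-\langle\ff,\bu-\bu^\star\rangle .
\]
The terms involving the loads add up to $-\langle\ff,\bu\rangle+\langle\ff^\star,\bu^\star\rangle$. By convexity of the two quadratic forms, the right-hand side of the previous inequality is at least $\Ee(\bphi)-\Ee(\bphi^\star)$.
\end{proof}

\section{Uniform estimates and compactness}\label{sec:comp}

\subsection{Uniform estimates with respect to $h$}
Iterating Proposition~\ref{prop:step} from $\bphi^0$ produces compatible pairs $(\bphi^j,\bp^j)$, $j\ge1$. A subscript $h$ denotes the function of time that equals the $j$-th iterate on $((j-1)h,jh]$. We set $\bphi_h=\bphi^0$ for $t\le0$, and
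\[
\check\bu_h(t)=\bu_h(t-h),\qquad\Phi_{\al,h}=p_{\al,h}-\rho_\al\bg\cdot(x+\check\bu_h),\qquad\bF_{\al,h}=-(\eta_{\al,h}+h)\bbK_h\nabla\Phi_{\al,h},
\]
where $\eta_{\al,h}=\eta_\al(s_{\al,h})$ and $\bbK_h=\bbK(\phi_h)$. Let $t_h=h\lceil t/h\rceil$. Summing~\eqref{eq:scheme} and~\eqref{eq:dNRG} over the time steps gives
\begin{gather}
\int_\Om(\phi_{\al,h}(t)-\phi_\al^0)\,v=\int_0^{t_h}\!\!\int_\Om\bF_{\al,h}\cdot\nabla v\qquad\forall v\in V,\label{eq:hcons}\\
\Ee(\bphi_h(t))+\sum_\al\int_0^{t_h}\!\!\int_\Om\Big((\eta_{\al,h}+h)\bbK_h\nabla\Phi_{\al,h}\cdot\nabla\Phi_{\al,h}+\bF_{\al,h}\cdot\nabla\Phi_\al^D\Big)\le\Ee(\bphi^0).\label{eq:hNRG}
\end{gather}
By Young's inequality and the remarks after Lemma~\ref{lem:mech}, for every $T>0$,
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\int_\Om\gamma(s_h(t))+\sum_\al\int_0^T\!\!\int_\Om\Big((\eta_{\al,h}+h)|\nabla\Phi_{\al,h}|^2+|\bF_{\al,h}|^2\Big)\le C_T .
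\end{equation}
For a compatible pair, define
\[
\Lambda(\bphi,\bp)=\int_\Om\gamma(s)+\sum_\al\int_\Om\eta_\al(s_\al)|\nabla p_\al|^2+\int_{\Gamma^D}|\bp|^2,
\]
and let $\Lambda_h(t)=\Lambda(\bphi_h(t),\bp_h(t))$. Since $\check\bu_h$ is bounded in $L^\infty(\R_+;\bU)$ and $p_{\al,h}=p_\al^D+\rho_\al\bg\cdot\check\bu_h$ on $\Gamma^D$, estimate~\eqref{eq:apriori} implies
\begin{equation}\label{eq:Lambda}
\int_0^T\Lambda_h(t)\,dt\le C_T .
\end{equation}

\subsection{Compactness in space}

\begin{lem}\label{lem:Pm}
For every level $m$ and every compatible pair, $P_m=\max(p_w,p_n-m)$ satisfies
\[
\|P_m\|_\bbH^2\le C_m\big(1+\Lambda(\bphi,\bp)\big).
\]
\end{lem}

\begin{proof}
Let $\delta$ be as in~\eqref{eq:level}. Where $p_n-p_w\le m$, we have $\nabla P_m=\nabla p_w$ a.e.\ and $s_w\ge\delta$. Elsewhere, $\nabla P_m=\nabla p_n-\nabla m$ a.e.\ and $s_n\ge\delta$. By (A3), $\|\nabla P_m\|^2\le C_m(1+\Lambda)$. The traces of $\bp$ are single-valued, so $|P_m^i-P_m^j|\le|m^i-m^j|\le C_m$ on $\Gamma_{ij}$. On $\Gamma^D$ we have $|P_m|\le|\bp|+C_m$. We conclude with the broken Poincar\'e inequality
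\[
\|v\|\le C\Big(\|\nabla v\|+\sum_{i\ne j}\|v^i-v^j\|_{L^2(\Gamma_{ij})}+\|v\|_{L^2(\Gamma^D)}\Big),\qquad v\in\bbH .
\]
It follows from Rellich's theorem by the usual contradiction argument, because $\Om$ is connected.
\end{proof}

\begin{prop}\label{prop:space}
For every $L>0$, the set of those $\bphi$ that belong to a compatible pair with $\Lambda(\bphi,\bp)\le L$ is relatively compact in $L^2(\Om)^2$.
\end{prop}

\begin{proof}
Let $(\bphi_l,\bp_l)_{l\geq1}$ be a sequence of such pairs. Replacing the levels of (A5) by their minimum and maximum, we may assume $m_k^-\le m_k^+$. By Lemma~\ref{lem:Pm}, Rellich's theorem and a diagonal extraction, we may assume that $P_{m,l}$ converges a.e.\ as $l\to\infty$ for each $m\in\{m_k^\pm:k\ge1\}$. We may also assume that $\ff(\bphi_l)$ converges in $\bU'$.

For any levels $m_-\le m_+$ and any $\bp$,
\begin{equation}\label{eq:clip}
m_-+P_{m_-}-P_{m_+}\ \text{ is the projection of }p_n-p_w\text{ onto }[m_-,m_+].
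\end{equation}
Applying $S$, we find that the projection of $s_l$ onto $[S(m_k^-),S(m_k^+)]$ converges a.e.\ as $l\to\infty$. This projection differs from $s_l$ by at most $\max(S(m_k^-),1-S(m_k^+))$, which tends to $0$ a.e.\ as $k\to\infty$. Hence $s_l$ converges a.e.\ to some $s$.

By Fatou's lemma $\gamma(s)\in L^1(\Om)$, so $r_m(s)$ is finite a.e. Taking $m=m_1^-$ in~\eqref{eq:max}, we see that $Q(\bp_l)=P_{m,l}-r_m(s_l)$ converges a.e.\ to a finite limit. By~\eqref{eq:cont}, $(\phi_l)$ is a Cauchy sequence in $L^2(\Om)$. Therefore $\bphi_l=(s_l\phi_l,(1-s_l)\phi_l)$ converges in $L^2(\Om)^2$.
\end{proof}

\subsection{Compactness in time and space}

\begin{prop}\label{prop:time}
There are a sequence $h\to0$ and a function $\bphi:\R_+\to\Kk$ such that $\bphi_h(t)\rightharpoonup\bphi(t)$ weakly in $L^2(\Om)^2$ for every $t$, and $\bphi_h\to\bphi$ a.e.\ and in $L^2((0,T)\times\Om)^2$ for every $T$.
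\end{prop}

\begin{proof}
By~\eqref{eq:hcons} and~\eqref{eq:apriori},
\[
\|\phi_{\al,h}(t)-\phi_{\al,h}(t')\|_{V'}\le C_T(|t-t'|+h)^{1/2}\qquad\text{for }t,t'\in[0,T].
\]
The set $\Kk$ is compact in $(V')^2$. The Arzel\`a--Ascoli argument thus gives a sequence along which $\bphi_h$ converges in $(V')^2$, locally uniformly in time, to a continuous function $\bphi$ with values in $\Kk$. In particular $\bphi_h(t)\rightharpoonup\bphi(t)$ in $L^2$ for every $t$.

Fix $L$ and $t>0$. Those $\bphi_h(t)$ for which $\Lambda_h(t)\le L$ lie in a compact subset of $L^2(\Om)^2$ by Proposition~\ref{prop:space}, and their only possible cluster point as $h\to0$ is $\bphi(t)$. Hence
\[
\mathbf 1_{\{\Lambda_h(t)\le L\}}\,\|\bphi_h(t)-\bphi(t)\|^2\to0 .
\]
By~\eqref{eq:Lambda}, the set $\{t\le T:\Lambda_h(t)>L\}$ has measure at most $C_T/L$. Since $\Kk$ is bounded, dominated convergence yields
\[
\limsup_{h\to0}\int_0^T\|\bphi_h-\bphi\|^2\,dt\le C_T/L .
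\]
Let $L\to\infty$, and extract a further subsequence to get convergence almost everywhere.
\end{proof}

\section{Concluding the proof of Theorem~\ref{thm:main}}\label{sec:lim}

We work along the sequence of Proposition~\ref{prop:time} and pass to further subsequences without relabeling. The convergences below hold on $(0,T)$ for every $T$, by diagonal extraction.

\subsection{The mechanical variables and the multiplier}
Let $\bu=\bu[\bphi]$ and $\pi=\pi[\bphi]$. They are bounded in time with values in $\bU$ and $L^2(\Om)$. By Lemma~\ref{lem:mech}(a), $\bu_h\to\bu$ in $L^2(0,T;\bU)$, and $\pi_h\to\pi$ in $L^2$ and a.e. By continuity of translations, also $\check\bu_h\to\bu$ in $L^2(0,T;\bU)$. Since $\phi_h\ge\phi_\flat$, we have $s_h\to s$ a.e. Then~\eqref{eq:apriori} and Fatou's lemma give $\gamma(s)\in L^\infty(0,T;L^1(\Om))$. Hence $r_m(s_h)\to r_m(s)$ a.e., with a finite limit, for every level $m$.

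By Lemma~\ref{lem:Pm} and~\eqref{eq:Lambda}, each $P_{m,h}=\max(p_{w,h},p_{n,h}-m)$ is bounded in $L^2(0,T;\bbH)$. Fix a level $m_0$, extract a weak limit $P$ of $P_{m_0,h}$, and define
\[
q=P-r_{m_0}(s),\qquad\chi=q-\pi,\qquad P_m=q+r_m(s).
\]
For any two levels $m$ and $m'$, the difference $P_{m,h}-P_{m',h}=r_m(s_h)-r_{m'}(s_h)$ is bounded by $|m-m'|$ and converges a.e. So, with no further extraction,
\begin{equation}\label{eq:limP}
P_{m,h}\rightharpoonup P_m\ \text{ in }L^2(0,T;\bbH),\qquad P_{m,h}-P_{m',h}\to P_m-P_{m'}\ \text{ in }L^2((0,T)\times\Om).
\end{equation}
If $\gamma$ is bounded, so is $r_{m_0}$, and then $\chi\in L^2((0,T)\times\Om)$.

We have $\chi_h=P_{m_0,h}-r_{m_0}(s_h)-\pi_h$. By Egorov's theorem, $(0,T)\times\Om$ is exhausted, up to a null set, by sets $E$ on which $r_{m_0}(s_h)+\pi_h$ converges uniformly to a bounded limit. On such a set, $\chi_h\rightharpoonup\chi$ weakly and $\phi_h\to\phi$ strongly in $L^2(E)$. The inequalities $\chi_h(\phi_h-z)\ge0$, for $z\in\{\phi_\flat,\phi^\sharp\}$, therefore pass to the limit. Thus $\chi\in\overline\chi(\phi)$ a.e., and condition (i) of Definition~\ref{def:weak} holds.

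\subsection{The boundary and transmission conditions}
On $\Gamma^D$,
\[
P_{m,h}=\max\big(p_w^D+\rho_w\bg\cdot\check\bu_h,\ p_n^D+\rho_n\bg\cdot\check\bu_h-m\big).
\]
The traces of $\check\bu_h$ converge strongly and those of $P_{m,h}$ weakly, so condition (ii) follows.

For (iii), fix $i\ne j$ and a finite set $\mathcal M$ of levels, with pointwise minimum $m_-$ and maximum $m_+$. At each point of $\Gamma_{ij}$, let $J^l=[m_-^l,m_+^l]$ for $l\in\{i,j\}$, and let $J$ be the convex hull of $J^i\cup J^j$. Let $c_h$ be the projection onto $J$ of the trace of $p_{n,h}-p_{w,h}$, and let $\tilde p_h=\min(P^i_{m_+,h},P^j_{m_+,h})$. Then
\begin{equation}\label{eq:trace}
P^l_{m,h}=\tilde p_h+(c_h-m^l)^+\qquad\text{for }m\in\mathcal M,\ l\in\{i,j\}.
\end{equation}
Up to a subsequence, $\tilde p_h\rightharpoonup\tilde p$ and $c_h\rightharpoonup c$ weakly in $L^2((0,T)\times\Gamma_{ij})$.

By~\eqref{eq:limP} and the inequality $\|v\|^2_{L^2(\partial\Om_l)}\le C\|v\|_{L^2(\Om_l)}\|v\|_{H^1(\Om_l)}$, the traces of $P_{m_-,h}-P_{m_+,h}$ converge strongly. In view of~\eqref{eq:clip}, we may assume that the projections of $c_h$ onto $J^i$ and $J^j$ converge a.e. At almost every point, the open interval $(\liminf c_h,\limsup c_h)\subset J$ then meets neither the interior of $J^i$ nor that of $J^j$. Now $m^l$ is either an endpoint of $J$, or it lies in one of the intervals $J^i,J^j$ that has nonempty interior. In both cases it is not in that open interval.

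Let $A=\{\liminf c_h\ge m^l\}$. We have just shown that $\limsup c_h\le m^l$ a.e.\ outside $A$. Consequently $(c_h-m^l)^+-\mathbf 1_A(c_h-m^l)\to0$ a.e.\ and boundedly, while $c\ge m^l$ on $A$ and $c\le m^l$ outside $A$. Hence $(c_h-m^l)^+\rightharpoonup(c-m^l)^+$. Passing to the limit in~\eqref{eq:trace} gives (iii), with $\tilde p_w=\tilde p$ and $\tilde p_n=\tilde p+c$.

\subsection{The fluxes and the energy inequality}
By~\eqref{eq:apriori}, $\bG_{\al,h}=\eta_{\al,h}^{1/2}\bbK_h^{1/2}\nabla\Phi_{\al,h}$ converges weakly in $L^2$, along a subsequence, to some $\bG_\al$. The coefficients $\eta_{\al,h}$ and $\bbK_h$ converge boundedly a.e.\ to $\eta_\al(s_\al)$ and $\bbK(\phi)$. We claim that
\begin{equation}\label{eq:G}
\bG_\al=\eta_\al^{1/2}\bbK^{1/2}\nabla\Phi_\al\qquad\text{a.e. on }\{s_\al>0\}.
\end{equation}
Take $\al=n$ and a level $m$. Let $E=\{s>S(m)\}$ and $E_h=E\cap\{s_h>S(m)\}$, so that $\mathbf 1_{E_h}\to\mathbf 1_E$ a.e. On $E_h$ we have $p_{n,h}=P_{m,h}+m$, and therefore
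\[
\mathbf 1_{E_h}\bG_{n,h}=\mathbf 1_{E_h}\eta_{n,h}^{1/2}\bbK_h^{1/2}\,\nabla\big(P_{m,h}+m-\rho_n\bg\cdot(x+\check\bu_h)\big).
\]
Each side is the product of a factor converging boundedly a.e.\ and a factor converging weakly in $L^2$. In the limit we obtain~\eqref{eq:G} on $E$, by~\eqref{eq:grad}. The sets $E$ associated with the levels $m_k^-$ exhaust $\{s>0\}$. For $\al=w$, argue in the same way with the sets $\{s<S(m_k^+)\}$.

Since $h\nabla\Phi_{\al,h}=O(h^{1/2})$ in $L^2$ by~\eqref{eq:apriori}, and $\eta_\al=0$ on $\{s_\al=0\}$, we deduce
\[
\bF_{\al,h}=-\eta_{\al,h}^{1/2}\bbK_h^{1/2}\bG_{\al,h}-h\bbK_h\nabla\Phi_{\al,h}\rightharpoonup-\eta_\al^{1/2}\bbK^{1/2}\bG_\al=\bF_\al\qquad\text{in }L^2 .
\]
Thus~\eqref{eq:hcons} gives~\eqref{eq:wcons}, and condition (iv) holds.

Finally, for a.e.\ $t$ we have $\bphi_h(t)\to\bphi(t)$ a.e.\ in $\Om$, so $\Ee(\bphi(t))\le\liminf\Ee(\bphi_h(t))$ by Fatou's lemma. The quadratic term in~\eqref{eq:hNRG} is at least $\sum_\al\int_0^t\|\bG_{\al,h}\|^2$, which is weakly lower semicontinuous, and the linear term converges. Together with~\eqref{eq:G}, this gives~\eqref{eq:NRG}. Theorem~\ref{thm:main} is proved.\qed

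\section{The homogeneous medium: proof of Theorem~\ref{thm:reg}}\label{sec:reg}

In this section we assume (B).

\subsection{Kirchhoff transforms}
The functions $\xi\circ S$ and $\psi\circ S$ are $C^1$, with derivatives $\sqrt{S(1-S)}$ and $S(1-S)$. With $q_h=Q(\bp_h)$, the chain rule gives $\nabla q_h=\sum_\al s_{\al,h}\nabla p_{\al,h}$ and
\[
|\nabla q_h|^2+|\nabla\xi(s_h)|^2=\sum_\al s_{\al,h}|\nabla p_{\al,h}|^2,\qquad
s_{\al,h}\nabla p_{\al,h}=\pm\nabla\psi(s_h)+s_{\al,h}\nabla q_h .
\]
Here $\bp_h=\bp^D$ on $\Gamma^D$. So by~\eqref{eq:Lambda}, the functions $q_h-Q(\bp^D)$, $\xi(s_h)-\xi(s^D)$ and $\psi(s_h)-\psi(s^D)$ are bounded in $L^2(0,T;V)$. Their weak limits are identified by the a.e.\ convergence of $s_h$ and by $q_h=P_{m,h}-r_m(s_h)$, where $r_m$ is bounded. Passing to the limit in $\bF_{\al,h}$ gives~\eqref{eq:Kflux}.

\subsection{Reduction to a nonlinear elasticity problem}
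Fix a time at which $q\in H^1(\Om)$, and write $y=(q,\phi_r)$ and $e=\dv\bu$. The relations $\phi=\phi_r+be+\pi/M$ and $q-\pi\in\overline\chi(\phi)$ say that
\[
\pi=\Pi(y,e):=\text{the projection of }q\text{ onto }\big[M(\phi_\flat-\phi_r-be),\,M(\phi^\sharp-\phi_r-be)\big].
\]
The function $\Pi$ is Lipschitz on $\R^3$, and its slopes in $e$ lie in $[-Mb,0]$. Thus $\bu\in\bU$ solves
\begin{equation}\label{eq:nl}
\int_\Om\bsig:\nabla\bv=\int_\Om\ff\cdot\bv\quad\forall\bv\in\bU,\qquad\bsig=2\mu\beps(\bu)+\Sigma(y,e)\mathbb I,
\end{equation}
where $\Sigma(y,e)=\lambda e-b\Pi(y,e)$ has slopes in $e$ between $\lambda$ and $\lambda+Mb^2$. This system is strongly monotone whatever the size of $Mb^2$.

\begin{prop}\label{prop:H1}
Let $y\in H^1(\Om)^2$, $\ff\in L^2(\Om)^d$ and $K=1+\|y\|_{H^1}+\|\ff\|$. The solution of~\eqref{eq:nl} satisfies $\|e\|_{H^1(\Om')}\le C_{\Om'}K$ for every $\Om'\Subset\Om$. In cases (a), (b) and (c), this holds with $\Om'=\Om$.
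\end{prop}

Since $K\in L^2(0,T)$ along our solution, $\pi=\Pi(y,e)$ and $\chi=q-\pi$, Theorem~\ref{thm:reg} follows from this proposition. The rest of the section proves it. Testing~\eqref{eq:nl} with $\bu$ gives $\|\bu\|_{H^1}+\|\bsig\|\le CK$. We shall use the function
\[
H=2\mu e+\Sigma(y,e).
\]
This relation can be inverted as $e=\mathcal R(y,H)$, where $\mathcal R$ is Lipschitz and has slopes in $H$ between $(2\mu+\lambda+Mb^2)^{-1}$ and $(2\mu+\lambda)^{-1}$.

\subsection{The interior estimate and case (a)}
We use Nirenberg's method of translations~\cite{Nir55}. Let $X$ be a compactly supported Lipschitz vector field whose flow $Y_\tau$ maps $\Om$ and $\Gamma^D$ onto themselves. For $|\tau|\le1$ we have $|\nabla Y_\tau-\mathbb I|\le C|\tau|$, and $\|z\circ Y_\tau-z\|\le C|\tau|\,\|\nabla z\|$ for $z\in H^1(\Om)$. Test~\eqref{eq:nl} with $\bv\circ Y_{-\tau}$, change variables on the left, and subtract~\eqref{eq:nl}. This gives
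\[
\Big|\int_\Om(\bsig\circ Y_\tau-\bsig):\nabla\bv\Big|\le CK|\tau|\,\|\nabla\bv\|\qquad\forall\bv\in\bU .
\]
Choose $\bv=\bu\circ Y_\tau-\bu$. Up to errors of size $CK|\tau|$ in $L^2$, we have
\[
\nabla\bv=(\nabla\bu)\circ Y_\tau-\nabla\bu,\qquad\bsig\circ Y_\tau-\bsig=2\mu\beps(\bv)+\beta\,(\dv\bv)\,\mathbb I,
\]
for some measurable $\beta$ with values in $[\lambda,\lambda+Mb^2]$. Korn's inequality then yields $\|\nabla\bv\|\le CK|\tau|$, whence
\begin{equation}\label{eq:transl}
\|(\nabla\bu)\circ Y_\tau-\nabla\bu\|+\|H\circ Y_\tau-H\|\le CK|\tau| .
\end{equation}
Let $\boldsymbol e_k$ be the basis vectors. Taking $X=\zeta\boldsymbol e_k$ with $\zeta\in C_c^\infty(\Om)$ gives $\|\bu\|_{H^2(\Om')}\le C_{\Om'}K$, which is the interior estimate.

In case (a), the gradient $\nu$ of the signed distance to $\partial\Om$ is Lipschitz in a neighborhood of $\partial\Om$. Let $\zeta$ be a cutoff supported in this neighborhood and equal to $1$ near $\partial\Om$. The flows of the fields $X_k=\zeta(\boldsymbol e_k-\nu_k\nu)$ preserve the signed distance, so they are admissible. By~\eqref{eq:transl}, $X_k\cdot\nabla(\nabla\bu)$ and $X_k\cdot\nabla H$ are bounded by $CK$ in $L^2(\Om)$. Set $\omega_{ij}=\partial_ju_i-\partial_iu_j$. Then~\eqref{eq:nl} reads $\partial_iH=-f_i-\mu\sum_j\partial_j\omega_{ij}$ a.e. Since $(\omega_{ij})$ is antisymmetric,
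\[
\nu\cdot\nabla H=-\ff\cdot\nu-\mu\sum_{i,j}\nu_i\,X_j\cdot\nabla\omega_{ij}\qquad\text{where }\zeta=1 .
\]
This bounds the remaining derivative of $H$. Hence $\|H\|_{H^1(\Om)}\le CK$, and the same bound holds for $e=\mathcal R(y,H)$.

\subsection{An estimate in convex polygons}
Translations are not available at a corner. There we use the following inequality, in which it matters that the coefficient of $\|\nabla N\|$ is exactly $1$. The proof relies on Kondrat'ev's change of variables~\cite{Kon67}. Cozzi and Pego~\cite{CozziPego11} computed sharp constants in sectors by the same technique for a related operator, the Laplace--Leray commutator.

\begin{lem}\label{lem:sector}
Let $\Cc$ be a plane sector of opening $\omega\in(0,\pi)$. If $N\in H^1(\Cc)$ and $\bv\in(H^2\cap H^1_0)(\Cc)^2$ are real-valued and have bounded supports, then
\[
\|\nabla(N-\dv\bv)\|\le\|\nabla N\|+C_\omega\|\Delta\bv-\nabla N\| .
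\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction.} Write the points of $\Cc$ as $z=e^{t+i\theta}$, with $(t,\theta)$ in the strip $\mathcal S=\R\times(-\frac\omega2,\frac\omega2)$, and identify $\bv$ with $v=v_1+iv_2$. A point has zero capacity in the plane, so by density we may assume that $N$ vanishes near the vertex. Then $N\in H^1(\mathcal S)$.

The derivative of $v$ in the direction of a side of $\Cc$ vanishes on that side, and the two directions are independent. The Poincar\'e inequality in $\theta$ therefore gives $|z|^{-1}\nabla v\in L^2(\Cc)$, and then $|z|^{-2}v\in L^2(\Cc)$. In other words, $W=e^{-t}v$ belongs to $(H^2\cap H_0^1)(\mathcal S)$.

We have $e^t\Delta v=((\partial_t+1)^2+\partial_\theta^2)W$. This operator is an isomorphism from $(H^2\cap H^1_0)(\mathcal S)$ onto $L^2(\mathcal S)$. Indeed, since $\omega<\pi$, its symbol $(1+i\tau)^2-(j\pi/\omega)^2$, $j\ge1$, has modulus at least $c(\tau^2+j^2)$. We can thus subtract from $v$ a function of the same weighted class whose Laplacian is $\Delta\bv-\nabla N$, and whose second derivatives are bounded in $L^2(\Cc)$ by $C_\omega\|\Delta\bv-\nabla N\|$. It remains to prove $\|\nabla(N-\dv\bv)\|\le\|\nabla N\|$ when $\Delta\bv=\nabla N$ and $W\in(H^2\cap H^1_0)(\mathcal S)$.

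\emph{Step 2: Fourier transform.} The function
\[
F=N-2\partial_zv=N-e^{-i\theta}(W+\partial_tW-i\partial_\theta W)\in H^1(\mathcal S)
\]
is holomorphic, and its real part is $N-\dv\bv$. Its Fourier transform in $t$ therefore has the form $\hat F(\tau,\theta)=A(\tau)e^{-\tau\theta}$. Let $\sigma=2i-\tau$. Then $e^{\sigma\theta}(\hat F-\hat N)=i\,\partial_\theta(e^{(i-\tau)\theta}\hat W)$ has zero integral in $\theta$. With all integrals in $\theta$ taken over $(-\frac\omega2,\frac\omega2)$, we get
\[
A(\tau)Z(\tau)=\int\hat N(\tau,\theta)e^{\sigma\theta}\,d\theta,\qquad
Z(\tau)=\int e^{2(i-\tau)\theta}d\theta,\qquad|Z(\tau)|^2=\frac{\sinh^2(\tau\omega)+\sin^2\omega}{1+\tau^2}.
\]
For $\tau>0$, put $k=\tau\omega$, $n=\hat N(\tau,\cdot)$ and $\|n\|_\tau^2=\int|n'|^2+\tau^2|n|^2$. Dirichlet integrals are conformally invariant, $|\nabla\operatorname{Re}F|=|\partial_tF|$ in $\mathcal S$, and $N$ is real. Plancherel's theorem thus gives
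\[
\|\nabla(N-\dv\bv)\|^2=\int_0^\infty\tau\sinh k\,\big(|A(\tau)|^2+|A(-\tau)|^2\big)d\tau,\qquad\|\nabla N\|^2=2\int_0^\infty\|n\|_\tau^2\,d\tau .
\]
Let $g_+=\cosh\sigma\theta$ and $g_-=\sinh\sigma\theta$. Using again that $N$ is real, and then the parallelogram law,
\[
|Z|^2\big(|A(\tau)|^2+|A(-\tau)|^2\big)=\Big|\int ne^{\sigma\theta}\Big|^2+\Big|\int ne^{-\sigma\theta}\Big|^2=2\sum_\pm\Big|\int ng_\pm\Big|^2 .
\]
Let $y_\pm$ solve $-y_\pm''+\tau^2y_\pm=g_\pm$ with Neumann conditions, and set $E_\pm=\|y_\pm\|_\tau^2=\int y_\pm\overline{g_\pm}$. If $n_\pm$ are the even and odd parts of $n$, then $|\int ng_\pm|^2\le E_\pm\|n_\pm\|_\tau^2$ and $\|n_+\|_\tau^2+\|n_-\|_\tau^2=\|n\|_\tau^2$. It therefore suffices to show $\tau\sinh k\,E_\pm\le|Z|^2$, that is,
\begin{equation}\label{eq:goal}
8(1+\tau^2)\,\tau\sinh k\;E_\pm\le8\sinh^2k+8\sin^2\omega .
\end{equation}

\emph{Step 3: proof of~\eqref{eq:goal}.} Since $\tau^2-\sigma^2=4(1+i\tau)$,
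\[
y_+=\frac1{4(1+i\tau)}\Big(\cosh\sigma\theta-\frac{\sigma\sinh(\sigma\omega/2)}{\tau\sinh(k/2)}\cosh\tau\theta\Big),
\]
and $y_-$ is obtained by exchanging $\cosh$ and $\sinh$. Integrating against $\overline{g_\pm}$ and taking real parts gives
\[
8(1+\tau^2)E_\pm=\frac{\sinh k}\tau\pm\frac{\sin2\omega}2+\frac{4+\tau^2}\tau\Big(\frac{\sinh k}2+\sin^2\omega\,\frac{1\pm\cosh k}{\sinh k}\Big)-\frac{\tau\sinh k}2\pm\sin2\omega .
\]
The left-hand side of~\eqref{eq:goal} is therefore
\[
3\sinh^2k\pm\tfrac32\tau\sinh k\,\sin2\omega+(4+\tau^2)(1\pm\cosh k)\sin^2\omega .
\]
For the lower sign the last term is negative and $\frac32\tau|\sin2\omega|\le3k\le3\sinh k$, so the sum is at most $6\sinh^2k$.

For the upper sign, let $c_0=\max(\cos\omega,0)$. We use $k^2\le2(\cosh k-1)\le\sinh^2k$ and Huygens' inequality $3\sin\omega\le\omega(2+\cos\omega)$. They give
\begin{align*}
\tfrac32\tau\sinh k\,\sin2\omega&\le c_0(2+c_0)\sinh^2k,\\
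4(1+\cosh k)\sin^2\omega&\le8\sin^2\omega+2(1-c_0^2)\sinh^2k,\\
\tau^2(1+\cosh k)\sin^2\omega&\le k^2(1+\cosh k)\le2\sinh^2k .
\end{align*}
The sum is then at most $8\sin^2\omega+(8-(1-c_0)^2)\sinh^2k$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:polygon}
Let $\Om$ be a convex polygon and $\ff\in L^2(\Om)^2$. For $N\in L^2(\Om)$, let $\bv\in H^1_0(\Om)^2$ solve $\Delta\bv=\nabla N+\ff$, and set $\mathcal HN=N-\dv\bv$. The affine map $\mathcal H$ is $1$-Lipschitz on $L^2(\Om)$, and
\[
\|\nabla\mathcal HN\|\le\|\nabla N\|+C(\|N\|+\|\ff\|)\qquad\text{for }N\in H^1(\Om).
\]
\end{lem}

\begin{proof}
For $\ff=0$ we have $\int_\Om N\dv\bv=\|\nabla\bv\|^2\ge\|\dv\bv\|^2$, so $\|\mathcal HN\|\le\|N\|$. This proves the first assertion.

If $N\in H^1(\Om)$, then $\bv\in H^2(\Om)^2$ by the regularity of the Dirichlet Laplacian in convex domains~\cite[Theorem~3.2.1.2]{Gri85}. Also $\|\bv\|_{H^1}\le C(\|N\|+\|\ff\|)$. Choose smooth functions $\zeta_j$, one for each vertex, such that $\sum_j\zeta_j^2=1$ on $\overline\Om$ and $\zeta_j$ vanishes near the sides that do not contain the $j$-th vertex. Extend $\zeta_jN$ and $\zeta_j\bv$ by zero to the sector at that vertex, and apply Lemma~\ref{lem:sector}. The terms containing derivatives of $\zeta_j$ involve only $N$, $\bv$ and $\nabla\bv$. Therefore
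\[
\|\zeta_j\nabla\mathcal HN\|\le\|\zeta_j\nabla N\|+C(\|N\|+\|\ff\|).
\]
Taking the Euclidean norm in $j$ concludes the proof.
\end{proof}

\subsection{Cases (b) and (c)}
Both cases follow from one observation. Let $\Tt$ be a contraction of $L^2(\Om)$ whose fixed point $z$ satisfies $\|z\|\le CK$. Suppose that $\Tt$ maps $H^1(\Om)$ into itself and that, for some $\vartheta<1$,
\begin{equation}\label{eq:iter}
\|\nabla\Tt z'\|\le\vartheta\|\nabla z'\|+C(\|z'\|+K)\qquad\forall z'\in H^1(\Om).
\end{equation}
The iterates $\Tt^j0$ converge to $z$ in $L^2$ and satisfy $\|\Tt^j0\|\le2\|z\|$. By~\eqref{eq:iter} their gradients are bounded by $CK$. Hence $\|z\|_{H^1}\le CK$.

In case (b), let $N=\mu e+\Sigma(y,e)=H-\mu e$. Equation~\eqref{eq:nl} says that $\bv=-\mu\bu\in H^1_0(\Om)^2$ solves $\Delta\bv=\nabla N+\ff$, so $H=\mathcal HN$. Hence $N$ is a fixed point of
\[
\Tt N'=\mathcal HN'-\mu\,\mathcal R(y,\mathcal HN').
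\]
The function $(y,H)\mapsto H-\mu\mathcal R(y,H)$ is Lipschitz, and its slopes in $H$ lie in $[0,\vartheta]$, where
\[
\vartheta=1-\frac\mu{2\mu+\lambda+Mb^2}<1 .
\]
By Lemma~\ref{lem:polygon}, $\Tt$ is a contraction satisfying~\eqref{eq:iter}. Thus $N$, then $H=\mathcal HN$, and finally $e=\mathcal R(y,H)$ are bounded by $CK$ in $H^1(\Om)$.

In case (c), let $\bu'$ solve the first equation of~\eqref{eq:wmech} with pressure $\pi'$, and set $\Tt\pi'=\Pi(y,\dv\bu')$. Then $\pi$ is a fixed point of $\Tt$. The energy estimate shows that $\pi'\mapsto\dv\bu'$ is $(b/\lambda)$-Lipschitz in $L^2$. So $\Tt$ is a contraction, with ratio $Mb^2/\lambda<1/C_1\le1$. The hypothesis gives~\eqref{eq:iter} with $\vartheta=Mb^2C_1/\lambda$. Hence $\|\pi\|_{H^1}\le CK$, and a second use of the hypothesis gives $\|e\|_{H^1}\le CK$. This completes the proofs of Proposition~\ref{prop:H1} and Theorem~\ref{thm:reg}.\qed

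\section{Conclusion and prospects}

Global weak solutions of the constrained two-phase Biot system exist for every coupling strength, in Lipschitz domains and in media with discontinuous mechanical and capillary properties. The mechanics enters the existence proof through the coercivity of one operator on $L^2(\Om)$, and no elliptic regularity is used. In homogeneous media the Coussy pressure and the multiplier are separately in $H^1$ in the interior, and up to the boundary in the cases listed in Theorem~\ref{thm:reg}.

Two questions are not settled here. First, (A5) can fail for an entry pressure that is merely measurable. The set occupied by the non-wetting phase may then be too irregular for~\eqref{eq:grad} to define a pressure gradient, and we have no existence result in that case. Second, we do not know whether hypothesis (H6) of~\cite{BC23} alone implies the $H^1$ regularity of $\pi$ and $\chi$ up to the boundary. Under tight coupling we have proved it only in cases (a) and (b). Convex polyhedra in three dimensions would be the natural next case. This second question concerns regularity only, since Theorem~\ref{thm:main} provides solutions in all these domains. We have not addressed uniqueness.

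\end{document}
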